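\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\def\C{\mathbb{C}}
\def\G{\mathbb{G}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\AA{\mathcal{A}}
\def\CC{\mathcal{C}}
\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\HH{\mathcal{H}}
\def\II{\mathcal{I}}
\def\JJ{\mathcal{J}}
\def\OO{\mathcal{O}}
\def\TT{\mathcal{T}}
\def\lExt{\mathcal{E}xt}
\def\eps{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Stab}{Stab}

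\begin{document}

\title{A direct proof of the wall crossings for elliptic quartics in $\P^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gallardo, Lozano Huerta and Schmidt described five Bridgeland walls that lead from the empty space, through the Grassmannian of pencils of quadrics, to the Hilbert scheme of elliptic quartics. We give a proof of their theorem that needs no computer calculation, no versal deformation and no contraction theorem. The walls come from the classical Bogomolov inequality along one hyperbola. The transversality of the two components comes from duality for a scheme of length two.
\end{abstract}

\maketitle

\section*{Introduction}

Wall crossing in Bridgeland stability can assemble a Hilbert scheme of space curves from simpler moduli spaces. This has been carried out for twisted cubics \cite{Sch20, Xia18}, for elliptic quartics \cite{GLS18}, and for pairs of skew lines \cite{AG23}. The delicate step is to control the moduli space where a new component is attached.

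An elliptic quartic is the base locus of a pencil of quadrics, so the principal component of $\Hilb^{4m}(\P^3)$ is birational to the Grassmannian $\G(1,9)$. There is one more component, whose general member is a plane quartic with two isolated points \cite{CN12, Got08}. The purpose of this article is to give a simpler proof of the following theorem of Gallardo, Lozano Huerta and Schmidt.

\begin{thmA}[\cite{GLS18}]
Let $v = (1,0,-4,8)$. There is a path in $\R_{>0} \times \R \subset \Stab(\P^3)$ that crosses exactly five walls for $v$. The moduli spaces in its successive chambers are as follows.
\begin{enumerate}
\setcounter{enumi}{-1}
\item $M_0$ is empty.
\item $M_1 = \G(1,9)$. A point fails to be an ideal sheaf exactly when the pencil has a fixed plane.
\item $M_2$ is the blow up of $M_1$ in its locus of non-ideal sheaves, which is isomorphic to $\G(1,3) \times (\P^3)^{\vee}$. A general point of the exceptional divisor is a plane cubic with a line meeting it once. Non-ideal sheaves occur only when the line lies in the plane.
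\item $M_3$ is reduced and has two components. The first, $M_3^1$, is the blow up of $M_2$ in the smooth variety of pairs $W \subset V$, where $W$ has length two and $V$ is a plane. The second, $M_3^2$, is a $\P^{14}$-bundle over the variety $\Hilb^2(\P^3) \times (\P^3)^{\vee}$ of all pairs $(W,V)$. Its ideal sheaves are dense and define plane quartics with two isolated or embedded points. The components meet transversally along the exceptional divisor. Non-ideal sheaves occur only in $M_3^2$, and only when $W$ meets $V$.
\item $M_4$ has two components, $M_4^1 = M_3^1$ and a component $M_4^2$ birational to $M_3^2$. Ideal sheaves are dense in the new locus. They define the plane quartics with two points of which exactly one lies scheme-theoretically in the plane.
\item $M_5 = \Hilb^{4m}(\P^3)$ has two components. The principal one is $M_3^1$, and the elliptic quartics form an open subset of it. The other has dimension $23$, is birational to $M_3^2$, and differs from $M_4^2$ in the locus of plane quartics with two points lying scheme-theoretically in the plane. The components meet transversally in dimension $15$.
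\end{enumerate}
\end{thmA}

Here transversality means that along the intersection the moduli space is \'etale locally the subscheme $uz_1 = \dots = uz_8 = 0$ of $\mathbb{A}^{24}$. We have corrected two misprints in the original statement and made part (4) precise; see Remark \ref{rmk:statement}. As in \cite{GLS18}, a theorem of Vainsencher and Avritzer follows at once.

\begin{thmB}[\cite{VA92}]
The principal component of $\Hilb^{4m}(\P^3)$ is obtained from $\G(1,9)$ by two blow ups with smooth centers.
\end{thmB}

\subsection*{Ingredients}

The proof in \cite{GLS18} is the only earlier one known to us. It finds the walls using nested walls in tilt stability and Schmidt's classification and comparison theorems. It then computes twenty $\Ext$ groups in Macaulay2, degenerates the intersection of the components to a monomial ideal, computes the versal deformation of that ideal by machine following \cite{PS85}, and recognizes the blow ups by a theorem of Moishezon. We quote none of these results. Three observations take their place.

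First, we use tilt stability only on the hyperbola where $v$ has slope zero. Beyond the first wall, the classical Bogomolov inequality leaves room for just two factors, an ideal sheaf twisted by $-1$ and a sheaf on a plane. Second, a sheaf in $M_3^2$ is the cokernel of a map $(x,f) \colon \OO(-5) \to \OO(-4) \oplus \II_W(-1)$. A tangent vector pointing out of $M_3^2$ yields a generator of the dualizing sheaf of $W$ that is killed by $(x,f)$. Hence $x \in \II_W$ and $f \in \II_W^2$, and these are the eight equations $z_1, \dots, z_8$. Third, every sheaf created at the last three walls belongs to a single irreducible family, so the last two walls require no tangent space calculation.

Several ideas are borrowed. The choice of a path next to the hyperbola is due to Schmidt, and Lemma \ref{lem:comparison} is a form of \cite[Theorem 6.1]{Sch20}; semistable objects on the hyperbola are also studied in \cite{JLMM25}. Estimates like Lemma \ref{lem:bogomolov} go back to \cite[Section 7]{BMT14}. Obtaining the blow ups by elementary modification is a classical method \cite{EG95, FQ95}, and Proposition \ref{prop:modification} follows Xia's use of it for twisted cubics \cite{Xia18}, which is the work closest to ours. Lemma \ref{lem:family} is a variant of the way Chen and Nollet detach embedded points \cite[Section 3]{CN12}. Curves with $f \in \II_W^2$ are known to lie on the principal component; see \cite{VA92} and \cite[Section 6]{Yan26}.

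\subsection*{Organization}

Section \ref{sec:prelim} contains the general facts about stability. Section \ref{sec:tilt} classifies the factors that can occur on the hyperbola. Section \ref{sec:ext} describes their extensions and finds the equations of the intersection. Section \ref{sec:walls} constructs the path and proves Theorem A.

\subsection*{Notation}

All schemes and algebraic spaces are of finite type over $\C$. Local statements on an algebraic space refer to the \'etale topology.
\begin{center}
\begin{tabular}{r l}
$\II_W$, $\II_{W/V}$ & ideal sheaf of $W$ in $\P^3$, respectively in $V$ \\
$V$, $x$ & a plane in $\P^3$ and a linear form defining it \\
$\HH^i(E)$ & cohomology sheaves of $E \in D^b(\P^3)$ \\
$\G(1,n)$ & Grassmannian of lines in $\P^n$ \\
$v$ & the class $(1,0,-4,8) = 2\ch(\OO(-2)) - \ch(\OO(-4))$
\end{tabular}
\end{center}

\section{Background on Stability Conditions}
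\label{sec:prelim}

We regard the components of $\ch^{\beta} = e^{-\beta H}\ch$ as numbers and put $\mu_{\beta} = \ch_1^{\beta}/\ch_0$. A slope with denominator zero is $+\infty$. The heart $\Coh^{\beta}$ consists of the complexes $E$ with cohomology in degrees $-1$ and $0$ such that all Harder--Narasimhan factors of $\HH^{-1}(E)$ have $\mu_{\beta} \leq 0$ and all those of $\HH^0(E)$ have $\mu_{\beta} > 0$. Fix any $s > 0$. For $\alpha > 0$ set
\[
Z = -\ch_3^{\beta} + \left(s + \tfrac16\right)\alpha^2 \ch_1^{\beta} + i\left(\ch_2^{\beta} - \tfrac{\alpha^2}{2}\ch_0\right),
\qquad
\nu = \frac{\Im Z}{\ch_1^{\beta}}.
\]
Stability with respect to $\nu$ in $\Coh^{\beta}$ is called \emph{tilt stability}. Let $\TT' \subset \Coh^{\beta}$ consist of the objects whose nonzero quotients all have $\nu > 0$, and let $\FF'$ consist of those whose nonzero subobjects all have $\nu \leq 0$. This is a torsion pair, with tilted heart $\AA^{\alpha,\beta} = \langle \FF'[1], \TT' \rangle$. We use the following foundational results.

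\begin{thm}
\label{thm:foundations}
\leavevmode
\begin{enumerate}
\item The pairs $\sigma_{\alpha,\beta} = (\AA^{\alpha,\beta}, Z)$ form a continuous family of Bridgeland stability conditions with the support property \cite{BMT14, Mac14}, \cite[Proposition 8.10]{BMS16}.
\item The objects $\OO(n)$ for $n > \beta$ and $\OO(n)[1]$ for $n < \beta$ are tilt stable \cite[Proposition 7.4.1]{BMT14}.
\item If a class has no strictly $\sigma_{\alpha,\beta}$-semistable objects, then stability is open in families of that class, and the moduli space is a proper algebraic space \cite{PT19}.
\item The moduli space of torsion free sheaves of rank one with $\ch_1 = 0$ on $\P^3$ is the Hilbert scheme of subschemes of dimension at most one \cite[p.~1265]{MNOP06}, \cite[Appendix B]{KPS18}.
\end{enumerate}
\end{thm}

We need the local finiteness of walls in the following standard form. Let $\sigma_0$ be one of these stability conditions, with central charge $Z_0$. Let $\CC$ be the abelian category of $\sigma_0$-semistable objects of some phase $\phi_0$, and let $w$ be a class with $Z_0(w) \in \R_{>0}e^{i\pi\phi_0}$. For $\sigma$ near $\sigma_0$ we write $\phi$ for the branch of $\frac{1}{\pi}\arg Z$ near $\phi_0$, and we shift semistable objects of class $w$ to have phase $\phi(w)$.

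\begin{lem}
\label{lem:local}
For all $\sigma$ in a neighborhood of $\sigma_0$, an object $E$ of class $w$ is $\sigma$-(semi)stable if and only if $E \in \CC$ and $\phi(F) < (\leq)\ \phi(E)$ for every proper nonzero subobject $F$ in $\CC$. It suffices to test those $F$ that are $\sigma$-stable.
\end{lem}

\begin{proof}
Walls are locally finite and semistability is closed \cite[Section 9]{Bri08}, \cite[Proposition 3.3]{BM11}. Hence, for any fixed class, $\sigma$-semistable objects are $\sigma_0$-semistable when $\sigma$ is near $\sigma_0$. The $\sigma$-stable factors of objects of class $w$ in $\CC$ have bounded mass, so they have finitely many classes, and their phases tend uniformly to $\phi_0$. After shrinking the neighborhood they therefore all lie in $\CC$. So a failure of (semi)stability is detected in $\CC$ by the first stable factor. The converse holds because $\CC$ lies in the heart of objects with $\sigma$-phases in $(\phi_0 - \frac12, \phi_0 + \frac12]$.
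\end{proof}

\begin{defn}
An object is \emph{neutral} at $(\alpha,\beta)$ if it is a nonzero object of $\FF'$ with $\nu = 0$, that is, if it is tilt semistable of slope zero.
\end{defn}

Take $\sigma_0 = \sigma_{\alpha_0,\beta_0}$ and $\phi_0 = 0$. Then $E \in \CC$ means that $E[1] \in \AA^{\alpha_0,\beta_0}$ and $\Im Z_0(E) = 0$. An object of $\TT'$ with $\Im Z_0 = 0$ has $\ch_1^{\beta_0} = 0$, so it is a sheaf of finite length by \cite[Lemma 3.2.1]{BMT14} and its proof. Thus $\CC$ consists of the objects $E$ that fit into a triangle
\begin{equation}
\label{eq:triangle}
E_0 \to E \to N[-1],
\end{equation}
where $E_0$ is neutral or zero and $N$ is a sheaf of finite length. The long exact sequence in $\Coh^{\beta_0}$ shows that a nonzero quotient in $\CC$ of a neutral object is neutral.

\begin{lem}
\label{lem:comparison}
Suppose $Z_0(w) \in \R_{>0}$. For all $(\alpha,\beta)$ near $(\alpha_0,\beta_0)$ with $\Im Z(w) > 0$, an object $E$ of class $w$ is $\sigma_{\alpha,\beta}$-(semi)stable if and only if it is neutral at $(\alpha_0,\beta_0)$ and $\phi(F) < (\leq)\ \phi(E)$ for every exact sequence $0 \to F \to E \to G \to 0$ of objects neutral at $(\alpha_0,\beta_0)$.
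\end{lem}

\begin{proof}
The object $N[-1]$ in \eqref{eq:triangle} is semistable of phase zero for every $(\alpha,\beta)$. A semistable object of positive phase has no nonzero map to it. So every object of $\CC$ that is $\sigma_{\alpha,\beta}$-semistable of positive phase is neutral. In Lemma \ref{lem:local}, apply this to $E$ and to the stable subobjects $F$ with $\phi(F) \geq \phi(E) > 0$.
\end{proof}

For $E \in \Coh^{\beta}$, let $\tau(E) \geq 0$ denote $\ch_1$ of the torsion subsheaf of $\HH^0(E)$, and put $\rho(E) = \rk \HH^{-1}(E) + \rk \HH^0(E)$.

\begin{lem}
\label{lem:bogomolov}
Let $E \in \Coh^{\beta}$.
\begin{enumerate}
\item If $E \in \FF'$, then $\ch_1^{\beta}(\HH^{-1}(E)) \leq -\alpha \rk \HH^{-1}(E)$.
\item If all nonzero quotients of $E$ have $\nu \geq 0$, then $\ch_1^{\beta}(\HH^0(E)) \geq \alpha \rk \HH^0(E) + \tau(E)$.
\end{enumerate}
In particular, a neutral object satisfies $\ch_1^{\beta}(E) \geq \alpha\rho(E) + \tau(E)$.
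\end{lem}

\begin{proof}
If $K$ is a torsion free slope semistable sheaf with $\Im Z(K) \geq 0$, the classical Bogomolov inequality gives
\[
\ch_1^{\beta}(K)^2 \geq 2\ch_0(K)\ch_2^{\beta}(K) \geq \alpha^2\ch_0(K)^2,
\]
so $|\mu_{\beta}(K)| \geq \alpha$. For (1), let $K$ be the Harder--Narasimhan factor of $\HH^{-1}(E)$ of largest slope. Then $K[1]$ is a subobject of $E$, so $\Im Z(K) \geq 0$ and $\mu_{\beta}(K) \leq -\alpha$. For (2), let $K$ be the factor of smallest slope of $\HH^0(E)$ modulo torsion. It is a quotient of $E$, so $\Im Z(K) \geq 0$ and $\mu_{\beta}(K) \geq \alpha$.
\end{proof}

\section{Tilt Stability along the Hyperbola}
\label{sec:tilt}

In this section $(\alpha,\beta) = (\sqrt{t^2 - 8}, -t)$ with $t \geq 3$. Then
\[
\ch_1^{\beta}(v) = t, \qquad Z(v) = \tfrac83(t-3) + s\alpha^2 t \in \R_{>0}.
\]
The function $t - \alpha = 8/(t + \alpha)$ is decreasing. It equals $2$ at $t = 3$, where $\alpha = 1$, and it equals $1$ at $t = 9/2$. The five walls will be defined by the following pairs, in which $W \subset \P^3$ and $W' \subset V$ are subschemes.
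\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c | c | l | l | l}
$i$ & $t$ & $A$ & $B$ & \\
\hline
$1$ & $3$ & $\OO(-2)^{\oplus 2}$ & $\OO(-4)[1]$ & \\
$2$ & $7/2$ & $\II_W(-1)$ & $\OO_V(-3)$ & $W$ a line \\
$3$ & $9/2$ & $\II_W(-1)$ & $\OO_V(-4)$ & $W$ of length two \\
$4$ & $9/2$ & $\II_W(-1)$ & $\II_{W'/V}(-4)$ & $W$ and $W'$ points \\
$5$ & $9/2$ & $\OO(-1)$ & $\II_{W'/V}(-4)$ & $W$ empty, $W'$ of length two
\end{tabular}
\end{center}

\begin{thm}
\label{thm:tilt}
\leavevmode
\begin{enumerate}
\item For $t = 3$, the neutral objects of class $v$ are the cones of the maps $\OO(-4) \to \OO(-2)^{\oplus 2}$.
\item For $t > 3$, the unordered pairs of neutral objects whose classes add up to $v$ are the pairs $\{A,B\}$ listed for $t$ in the table. Neither $A$ nor $B$ is an extension of two neutral objects.
\item For $t > 9/2$, the neutral objects of class $v$ are the ideal sheaves of class $v$.
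\end{enumerate}
\end{thm}

One lemma shows that all the sheaves in (2) and (3) are neutral.

\begin{lem}
\label{lem:pure}
Let $\alpha > 1$ and let $E$ be a sheaf with $\nu(E) = 0$. Assume that $E$ is either torsion free of rank one with $0 < \ch_1^{\beta}(E) < \alpha + 1$, or pure of dimension two with $\ch_1(E) = 1$. Then $E$ is neutral and is not an extension of two neutral objects.
\end{lem}

\begin{proof}
If either claim fails, there is an exact sequence $0 \to F \to E \to G \to 0$ of nonzero objects of $\Coh^{\beta}$ in which $G \in \FF'$ and all nonzero quotients of $F$ have $\nu \geq 0$. For the first claim, it is given by the torsion pair $(\TT',\FF')$. Then $F$ is a sheaf, and the map of sheaves $F \to E$ has kernel $K = \HH^{-1}(G)$. Its image is nonzero, so it has rank $r = \rk E$. Lemma \ref{lem:bogomolov} gives
\[
\alpha r + 1 \geq \ch_1^{\beta}(E) \geq \ch_1^{\beta}(F/K) \geq \alpha(r + 2\rk K).
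\]
Hence $K = 0$. Now $G$ is a torsion sheaf with finite $\nu$, so $\ch_1(G) \geq 1$. If $r = 1$, then $\ch_1^{\beta}(F) < \alpha$, contrary to Lemma \ref{lem:bogomolov}. If $r = 0$, then $\ch_1(F) = 0$, contrary to purity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tilt}]
(1) The objects $\OO(-2)$ and $\OO(-4)[1]$ are neutral, and hence so are the cones. These two objects are simple in $\CC$. Indeed, each has $\ch_1^{-3} = 1$, and a nonzero quotient is neutral and so has $\ch_1^{-3} \geq 1$. By \eqref{eq:triangle} the kernel has the form $N[-1]$, and it vanishes because $\Ext^1(N,\OO) = \Ext^2(N,\OO) = 0$.

Let $E$ be neutral of class $v$. Since $\nu(\OO(-6)[1]) < 0$, we have $H^2(E(2)) = \Hom(E,\OO(-6)[1])^{\vee} = 0$. Thus $h^0(E(2)) \geq \chi(E(2)) = 2$, and there is an injection $\OO(-2)^{\oplus 2} \to E$ in $\CC$. Its cokernel $G$ is neutral and has the class of $\OO(-4)[1]$. Since $\nu(\OO) > 0$, we have $H^0(G) = 0$, so $h^2(G) \geq \chi(G) = 1$. By duality there is a nonzero map $G \to \OO(-4)[1]$. It is surjective in $\CC$ with kernel of class zero, so it is an isomorphism.

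(2) Let $F$ and $G$ be neutral with classes adding up to $v$. By Lemma \ref{lem:bogomolov},
\begin{equation}
\label{eq:budget}
\alpha\big(\rho(F) + \rho(G)\big) + \tau(F) + \tau(G) \leq t < \alpha + 2 < 3\alpha.
\end{equation}
As $v$ has rank one, $\rho(F) + \rho(G)$ is odd, and so equals one. Thus $F$ and $G$ are sheaves, of ranks one and zero in some order, and $\tau(F) + \tau(G) \leq 1$. A neutral sheaf has no nonzero subsheaf of dimension at most one. Therefore the sheaf of rank zero is pure with $\ch_1 = 1$, and the other is torsion free with $\ch_1 = -1$. The first is then torsion free of rank one on a plane. So the two sheaves are $B = \II_{W'/V}(-d)$ and $A = \II_W(-1)$, with $W'$ finite and $\dim W \leq 1$.

Now \eqref{eq:budget} reads $\alpha + 1 \leq t$, that is, $t \leq 9/2$. Since $0 = \nu(B) = t - d - \frac12$, we get $d \in \{3,4\}$. Comparing Hilbert polynomials gives
\[
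\chi(\OO_W(m-1)) + \operatorname{length}(W') =
\begin{cases} m & \text{if } d = 3, \\ 2 & \text{if } d = 4. \end{cases}
\]
For $d = 3$ the scheme $W$ contains a line, which already contributes $m$. So we obtain exactly rows $2$ to $5$. Conversely, Lemma \ref{lem:pure} applies to all sheaves in these rows, because $\ch_1^{\beta}(A) = t - 1 < \alpha + 1$.

(3) Here $t < \alpha + 1$. Ideal sheaves are neutral by Lemma \ref{lem:pure}. A neutral object of class $v$ has $\rho = 1$ and $\tau = 0$ by Lemma \ref{lem:bogomolov}, so it is a torsion free sheaf.
\end{proof}

\section{Extensions and the intersection of the two components}
\label{sec:ext}

We treat rows $2$ and $3$ together. Thus $A = \II_W(-1)$ and $B = \OO_V(-d)$, and the pairs $(W,V)$ form the variety
\[
S = \G(1,3) \times (\P^3)^{\vee} \ \text{ if } d = 3, \qquad S = \Hilb^2(\P^3) \times (\P^3)^{\vee} \ \text{ if } d = 4.
\]
Every flat family of pairs $(A,B)$ comes, locally on the base, from a unique map to $S$. For $A$ this is Theorem \ref{thm:foundations}(4). For $B$ it holds because $\OO_V$ is generated by its unique section and has no higher cohomology.

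We say that a scheme \emph{parametrizes} a class of extensions if maps from $T$ to it correspond to exact sequences of $T$-flat sheaves with fibers in that class, up to isomorphism locally on $T$. Families over a small affine base are denoted by the same letters as their fibers. All computations use the resolution
\begin{equation}
\label{eq:plane}
0 \to \OO(-d-1) \xrightarrow{x} \OO(-d) \to B \to 0.
\end{equation}

\begin{lem}
\label{lem:P}
The nonsplit extensions $0 \to A \to E \to B \to 0$ are given by
\begin{equation}
\label{eq:presentation}
0 \to \OO(-d-1) \xrightarrow{(x,f)} \OO(-d) \oplus A \to E \to 0,
\qquad 0 \neq [f] \in \frac{H^0(\II_W(d))}{xH^0(\II_W(d-1))}.
\end{equation}
They are parametrized by a projective bundle $P \to S$, with fiber $\P^8$ if $d = 3$ and $\P^{14}$ if $d = 4$. The sheaf $E$ is torsion free if and only if $x \nmid f$, and then it is the ideal $(f) + x\II_W$. If $x$ is not a zero divisor on $\OO_W$, then $E$ is the ideal $\II_W \cap (x,f)$.
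\end{lem}

\begin{proof}
Apply $\Hom(-,A)$ to \eqref{eq:plane}. The sheaves $\II_W(d-1)$ and $\II_W(d)$ have no higher cohomology. So $\Ext^1(B,A)$ is the displayed quotient, also in families, and its rank is $16 - 7 = 9$ or $33 - 18 = 15$.

The map $(a,b) \mapsto af - bx$ sends $E$ onto $(f) + x\II_W$. It is injective if $x$ and $f$ are coprime. If $f = xg$, the local sections $(h,hg)$ with $h \in \II_W$ give a nonzero torsion subsheaf of $E$. Finally, if $x$ is not a zero divisor on $\OO_W$, then $\II_W \cap (x) = x\II_W$. This gives both $x \nmid f$ and the last claim.
\end{proof}

For $d = 4$, the quotient of the ideal $(x,f)$ by $(f) + x\II_W$ is $\OO_W(-1)$. So the ideal sheaves in $P$ define plane quartics with two isolated or embedded points.

The next lemma controls both the extensions in the opposite direction and the intersection of the components.

\begin{lem}
\label{lem:duality}
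Let $W \subset \P^3_T$ be a flat family of schemes of length two over an affine scheme $T$, and let $A = \II_W(-1)$. Then $\Ext^2(A,\OO(-5))$ is an invertible $\OO_T$-module, compatible with base change. Suppose $\eta$ generates it, and let $\psi \colon \OO(-5) \to G$ be a map of coherent sheaves. If $\psi \circ \eta = 0$, then $\psi|_W = 0$. For $G = \OO(-4)$ the converse holds as well.
\end{lem}

\begin{proof}
The relative dualizing sheaf $\omega = \lExt^3(\OO_W,\OO(-4)) = \lExt^2(A,\OO(-5))$ is a line bundle on $W$, and $H^0(\omega) = H^0(\OO_W)^{\vee}$. The only cohomology of $\II_W$ is $H^1(\II_W) = H^0(\OO_W)/\OO_T$. By duality, $\Ext^2(A,\OO(-5))$ is the invertible submodule of $H^0(\omega)$ formed by the functionals that kill $1$. On each fiber the kernel of $\eta$ is $\C \cdot 1$, which contains no nonzero ideal. So $\eta$ has zero annihilator on each fiber, and therefore generates $\omega$.

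Locally $A$ has a free resolution of length two, so $\lExt^2(A,G) = \omega \otimes G(5)$. The class $\psi \circ \eta$ induces the section $\eta \otimes \psi|_W$ of this sheaf, which vanishes exactly when $\psi|_W = 0$. The converse follows from $\Ext^2(A,\OO(-4)) = \Ext^3(\OO_W,\OO(-3)) = H^0(\omega(1))$.
\end{proof}

Let $Y = S$ if $d = 3$. If $d = 4$, let $Y \subset S$ be the incidence scheme $x|_W = 0$, which is a $\P^1$-bundle over $\Hilb^2(\P^3)$. In both cases $Y$ is smooth and irreducible of dimension $7$.

\begin{lem}
\label{lem:Y}
We have $\dim \Ext^1(A,B) \leq 1$, and $Y$ parametrizes the nonsplit extensions $0 \to B \to E \to A \to 0$.
\end{lem}

\begin{proof}
Apply $\Hom(A,-)$ to \eqref{eq:plane} and use Serre duality, over any affine base. If $W$ is a line, then $\II_W(-1)$ has no cohomology, and $\II_W(-2)$ has only an $H^2$ of rank one. Hence $\Ext^1(A,B) = \Ext^1(A,\OO(-3))$ is invertible and compatible with base change. If $W$ has length two, then $\II_W(-1)$ has only an $H^1$, and we obtain
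\begin{equation}
\label{eq:reverse}
0 \to \Ext^1(A,B) \to \Ext^2(A,\OO(-5)) \xrightarrow{x} \Ext^2(A,\OO(-4)).
\end{equation}
An extension that splits on no fiber is therefore a generator $\eta$ of the middle term with $x \circ \eta = 0$. By Lemma \ref{lem:duality}, one exists locally if and only if $x|_W = 0$. It is unique up to a unit.
\end{proof}

For $d = 4$, let $D_0 \subset P$ be the closed subscheme on which the map $(x,f)$ in \eqref{eq:presentation} restricts to zero on $W$. Its equations are $x \in \II_W$ and $f \in \II_W^2$.

\begin{prop}
\label{prop:intersection}
Let $d = 4$.
\begin{enumerate}
\item The scheme $D_0$ is a $\P^8$-bundle over $Y$, and all its points are ideal sheaves.
\item Let $E$ be the family given by a map from an affine scheme $T$ to $P$. Suppose that some $\xi \in \Ext^1(E,E)$ has nonzero image in $\Ext^1(A,B)$ at every point of $T$. Then $T \to P$ factors through $D_0$.
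\end{enumerate}
\end{prop}

\begin{proof}
(1) Over a point of $Y$ we have $\II_W = (x,y,q)$ with $y$ linear and $q$ quadratic, and these forms are a basis of $\II_W/\II_W^2 = \OO_W(-1)^{\oplus 2} \oplus \OO_W(-2)$. Forms of any positive degree surject onto $H^0(\OO_W)$. Hence
\[
H^0(\II_W(4))/xH^0(\II_W(3)) \to H^0\big((\II_W/\II_W^2)(4)\big)
\]
is a surjection of vector bundles of ranks $15$ and $6$ on $Y$, and $D_0$ is the projectivization of its kernel. If $f = xg$ lies in $\II_W^2$, then $g \in \II_W$ because $x$ is part of a basis, and so $[f] = 0$. Thus $x \nmid f$ on $D_0$.

(2) The claim is local on $T$. Consider the composition
\[
\eta \colon A \to E \xrightarrow{\xi} E[1] \to B[1] \to \OO(-5)[2].
\]
By \eqref{eq:reverse} it is nonzero at every point, so it is a generator. The map $E \to B \to \OO(-5)[1]$ is the connecting map of \eqref{eq:presentation}. Therefore $(x,f) \circ \eta = 0$, and Lemma \ref{lem:duality} gives $(x,f)|_W = 0$.
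\end{proof}

\section{Wall crossing in Bridgeland stability}
\label{sec:walls}

We move the hyperbola slightly to the left. For small $\delta, \eps > 0$, the path in Theorem A is
\[
\gamma_{\eps}(t) = \big(\sqrt{t^2 - 8 - 2\eps},\, -t\big), \qquad 3 - \delta \leq t \leq 5.
\]
Along it $\Im Z(v) = \eps$.

\begin{prop}
\label{prop:walls}
For suitable $\delta$ and $\eps$, strictly semistable objects of class $v$ occur only at five values $t_1 < \dots < t_5$. Let $M_0, \dots, M_5$ be the moduli spaces on the complementary intervals.
\begin{enumerate}
\item $M_0$ is empty, and $M_1$ consists of the cokernels of the maps $\OO(-4) \to \OO(-2)^{\oplus 2}$ given by two linearly independent quadrics.
\item For $i \geq 2$, the objects lost in passing from $M_{i-1}$ to $M_i$ are the nonsplit extensions $0 \to B \to E \to A \to 0$, and the objects gained are the nonsplit extensions $0 \to A \to E \to B \to 0$. Here $(A,B)$ runs through row $i$ of the table. All these $A$ and $B$ are stable of the same phase at $t_i$.
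\item $M_5 = \Hilb^{4m}(\P^3)$.
\end{enumerate}
\end{prop}

\begin{proof}
For each $t \in [3,5]$ choose a neighborhood $U_t$ of $\gamma_0(t)$ on which Lemmas \ref{lem:local} and \ref{lem:comparison} hold for $v$ and for the classes listed for $t$ in the table. Choose $\delta$ so that $\gamma_0([3-\delta,3]) \subset U_3$ and $\Re Z(v) > 0$ there. By compactness, the $U_t$ cover $\gamma_{\eps}$ for small $\eps$.

Let $b_i$ be the class of $B$ in row $i$. Near the corresponding point of the hyperbola, $\phi(b_i) - \phi(v)$ has the sign of
\[
h_i(t) = \Im Z(b_i) - \eps\,\frac{\Re Z(b_i)}{\Re Z(v)},
\]
where $Z$ is evaluated at $\gamma_{\eps}(t)$. For $\eps = 0$ we have $h_1 = 4(t-3)$, $h_2 = t - \frac72$ and $h_3 = h_4 = h_5 = t - \frac92$. So for small $\eps$ each $h_i$ has positive derivative and a single zero $t_i$, which tends to the value in the table as $\eps \to 0$. Adding a point to $W'$ adds $1$ to $Z(B)$. Hence $h_3 > h_4 > h_5$ for $\eps > 0$, and $t_1 < \dots < t_5$.

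Consider a point of the path in $U_3$. By Theorem \ref{thm:tilt}(1), a semistable object is the cone $E$ of a pair of quadrics, and its composition factors in $\CC$ are $\OO(-2)$, $\OO(-2)$ and $\OO(-4)[1]$. If $h_1 < 0$, then $\OO(-2)^{\oplus 2}$ destabilizes every such cone. If $h_1 > 0$, Lemma \ref{lem:local} shows that $E$ is unstable when it has a quotient $\OO(-2)$, and stable otherwise. Since $\Hom(E,\OO(-2))$ is the space of linear relations between the quadrics, this proves (1).

In $U_t$ for $t > 3$, we combine Lemma \ref{lem:comparison} with Theorem \ref{thm:tilt}(2). Strictly semistable objects occur only at $t_2, \dots, t_5$. At $t_i$ they are the extensions, in either order, of the sheaves $A$ and $B$ in row $i$. The charges $Z(A)$ and $Z(B)$ are positive multiples of $Z(v)$ there, so the same two results show that $A$ and $B$ are stable. A nonsplit extension of these two objects has a single proper nonzero subobject of the same phase. Since $h_i$ is increasing, Lemma \ref{lem:local} at $\gamma_{\eps}(t_i)$ gives (2).

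Finally, $\gamma_{\eps}(5) \in U_5$ for small $\eps$. So (3) follows from Lemma \ref{lem:comparison} and Theorems \ref{thm:tilt} and \ref{thm:foundations}(4).
\end{proof}

All the $M_i$ are thus open subspaces of the moduli space of simple sheaves. They carry universal sheaves because the rank is one. Every sheaf lost at a wall has torsion, so an ideal sheaf is never lost. Conversely, a sheaf that is never lost lies in $M_5$ and is an ideal sheaf.

\begin{prop}
\label{prop:M1}
Part (1) of Theorem A holds. The non-ideal sheaves in $M_1$ are those lost at the second wall.
\end{prop}

\begin{proof}
The universal pencil gives a morphism $\G(1,9) \to M_1$. For $E \in M_1$, the sheaf $E(2)$ is generated by its two sections and has no higher cohomology. So in any family the evaluation map recovers the resolution, and with it a family of pencils. This is the inverse morphism.

Two coprime quadrics give an ideal sheaf by the Koszul complex. Otherwise the pencil is $\langle xl_1, xl_2 \rangle$, and the map $\OO(-4) \to \OO(-2)^{\oplus 2}$ factors through $\OO(-3)$. This yields $0 \to \OO_V(-3) \to E \to \II_W(-1) \to 0$, where $W$ is the line $l_1 = l_2 = 0$.
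\end{proof}

The next two walls are crossed by the same construction. For $i = 2,3$ we use the varieties $Y$ and $P$ of Section \ref{sec:ext} with $d = i + 1$.

\begin{prop}
\label{prop:modification}
Let $i \in \{2,3\}$ and assume that $M_{i-1}$ is smooth.
\begin{enumerate}
\item The maps $Y \to M_{i-1}$ and $P \to M_i$ are closed embeddings. Their tangent spaces at a point $E$ are the kernels of the natural maps from $\Ext^1(E,E)$ to $\Ext^1(B,A)$ and to $\Ext^1(A,B)$, respectively.
\item Let $X$ be the blow up of $M_{i-1}$ in $Y$, with exceptional divisor $D$. There is a closed embedding $X \to M_i$ such that $M_i = X \cup P$ as sets and $X \cap P = D$ as schemes. It identifies $X \setminus D$ with the open subspace $M_i \setminus P$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By stability on the wall, there are no nonzero maps in either direction between a sheaf of type $A$ and a sheaf of type $B$. The same then holds for flat families. So a family of extensions is determined by its middle term. The two maps are thus proper monomorphisms, hence closed embeddings. A first order deformation $\xi$ of $E$ is tangent to $Y$ or $P$ exactly when the quotient of $E$ deforms flatly with it. The obstruction to this is the image of $\xi$ in $\Ext^1(B,A)$ or $\Ext^1(A,B)$; see \cite[Section 2.2]{HL10}.

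(2) Let $\EE$ be the pullback of the universal sheaf to $X \times \P^3$. Over $D$ it is an extension $0 \to B_D \to \EE|_D \to A_D \to 0$ of flat families. Put $\EE' = \ker(\EE \to A_D)$. This sheaf is flat over $X$, because $A_D$ has Tor-dimension one over $X$. If $u$ is a local equation of $D$, the chain $u\EE' \subset u\EE \subset \EE'$ gives
\[
0 \to A_D(-D) \to \EE'|_D \to B_D \to 0.
\]
Restrict everything to a germ of a smooth curve transversal to $D$, at a point lying over $E \in Y$. Its tangent vector $\zeta$ maps to the class $\xi \in \Ext^1(E,E)$ of $\EE/u^2\EE$. The fiber $E' = \EE'/u\EE'$ arises from $\EE/u^2\EE$ by pulling back along $B \to E$ and pushing out along $E \to A$. Its extension class is therefore the image of $\xi$ in $\Ext^1(B,A)$. By (1), this rule is an injective linear map on the normal space of $Y$. Thus $E'$ is nonsplit, and $\EE'$ defines a morphism $g \colon X \to M_i$. It embeds $D$ as a projective subbundle of $P|_Y$, and it identifies $X \setminus D$ with $M_{i-1} \cap M_i = M_i \setminus P$.

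The kernel of $\EE' \to B_D$ is $u\EE \cong \EE$. So the same calculation, applied to $\EE'$, shows that the image of $dg(\zeta)$ in $\Ext^1(A,B)$ is the class of $E$. This is nonzero, so $dg(\zeta)$ is not tangent to $P$. Hence the proper morphism $g$ is injective on points and on tangent vectors, and is a closed embedding. The scheme $X \cap P$ contains the smooth scheme $D$ and has the same points and tangent spaces, so it equals $D$.
\end{proof}

\begin{prop}
\label{prop:M2}
Part (2) of Theorem A holds.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:modification} with $i = 2$. Both $D$ and $P$ are varieties of dimension $15$, so $D = P$, and $M_2 = X$ as sets. By Lemma \ref{lem:Y}, the tangent spaces of $M_2$ along $P$ have dimension at most $15 + 1 = \dim X$. Hence $M_2 = X$. The center $Y$ is the non-ideal locus by Proposition \ref{prop:M1}. If the line $W$ does not lie in $V$, Lemma \ref{lem:P} gives the ideal of the union of $W$ with the plane cubic $x = f = 0$. Since $f$ vanishes on $W$, the two meet in the point $W \cap V$.
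\end{proof}

\begin{prop}
\label{prop:M3}
Part (3) of Theorem A holds with $M_3^1 = X$ and $M_3^2 = P$. Their intersection is $D_0$, and $M_3^1$ consists of ideal sheaves.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:modification} with $i = 3$. Now $\dim X = 16$ and $\dim P = 23$, so $X$ and $P$ are the two components. The sheaves in $P$ are described by Lemma \ref{lem:P}.

Let $\JJ$ be the ideal of $P$ in $M_3$. Since $P$ is smooth, the conormal sequence
\[
0 \to \JJ/\JJ^2 \to \Omega_{M_3}|_P \to \Omega_P \to 0
\]
is exact and locally split. The normal spaces of $P$ embed in $\Ext^1(A,B)$, so they have dimension at most one. Hence $\JJ$ is locally generated by one element $u$, and $\JJ/\JJ^2$ is a line bundle on a closed subscheme $D' \subset P$. It surjects onto $\OO_D(-D)$ because $X \cap P = D$. Thus $D \subset D'$.

Over a small affine open $T \subset D'$, a splitting gives a map $\Omega_{M_3}|_T \to \OO_T$ with $du \mapsto 1$. This is a first order deformation of the family over $T$ that is nowhere tangent to $P$. Proposition \ref{prop:intersection}(2) applies to its class, so $D' \subset D_0$. But $D$ and $D_0$ are both $\P^8$-bundles over $Y$. Therefore
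\[
D = D' = D_0, \qquad \JJ/\JJ^2 = \OO_D(-D).
\]

In particular $\JJ = 0$ along $P \setminus D$. At a point of $D$, let $K$ be the ideal of germs that vanish on both $X$ and $P$. An element of $K$ maps to zero in $\OO_D(-D)$, so it has the form $u^2a$. Since $u$ is not a zero divisor on $X$, also $ua \in K$. Thus $K = uK$, and $K = 0$ by Nakayama's lemma. So $M_3$ is the reduced union of $X$ and $P$. Near a point of $D$, embed it in a smooth space of dimension $24$. There $P$ is given by $u = 0$, and $X$ by eight equations $z_1, \dots, z_8$. These nine functions have independent differentials, because they cut out the smooth scheme $D$ of dimension $15$. This is the asserted transversality.

It remains to show that $X$ consists of ideal sheaves. On $D$ this is Proposition \ref{prop:intersection}(1). Every $E \in M_2$ has $H^1(E) = 0$, as one sees from the resolution by quadrics or from the extension in row $2$. In contrast, a sheaf lost at the fourth or fifth wall has $H^1(E) \supset H^1(\II_{W'/V}(-4)) \neq 0$, because $H^0(A) = 0$. So the sheaves in $X \setminus D = M_2 \cap M_3$ are never lost.
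\end{proof}

To see that the last two walls create no further component, we put all the new sheaves into one family.

\begin{lem}
\label{lem:family}
There is a flat family of sheaves over an irreducible variety $\Sigma$ that contains every extension $0 \to A \to E \to B \to 0$ with $(A,B)$ in row $3$, $4$ or $5$.
\end{lem}

\begin{proof}
Let $G = \OO(-4) \oplus \OO(-1)$, and let $Q$ be the reduced Quot scheme of quotients $\pi \colon G \to N$ of length two. The quotients with $N$ cyclic form an irreducible set, being the image of an open subset of a vector bundle over $\Hilb^2(\P^3)$. Any other quotient is a fiber $G|_p$, which is the limit of the cyclic quotients $\OO(-4)|_p \oplus \OO(-1)|_{p'}$ as $p' \to p$. So $Q$ is irreducible.

For every $\pi$ the map $H^0(G(5)) \to H^0(N(5))$ is surjective. To see this, trivialize $\OO(1)$ on an affine chart containing the support of $N$. The image $\Lambda$ of $H^0(G(4))$ generates $N$ as a module. So either $\Lambda = N$, or $\Lambda$ is a line that is not preserved by some coordinate function. In both cases $H^0(\OO(1)) \cdot \Lambda = N$. It follows that
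\[
\Sigma = \big\{ (\pi, (x,f)) \in Q \times \Hom(\OO(-5),G) : \pi \circ (x,f) = 0,\ x \neq 0 \big\}
\]
is open in a vector bundle over $Q$. The cokernels of the injective maps $(x,f) \colon \OO(-5) \to \ker \pi$ form a flat family over $\Sigma$.

Given an extension $E$, push it out along $A \subset \OO(-1)$. Since $\Ext^2(\OO_{W'},\OO(-1)) = 0$, the result is the pullback of an extension $J$ of $\OO_V(-4)$ by $\OO(-1)$. Then $E \subset J$ has colength two. By \eqref{eq:plane}, $J$ is the cokernel of some $(x,f) \colon \OO(-5) \to G$. So $E$ belongs to the family.
\end{proof}

\begin{proof}[Proof of Theorem A]
Parts (0) to (3) have been proved, and $M_5$ is the Hilbert scheme. Keep the notation of Proposition \ref{prop:M3}, and let $i \in \{4,5\}$. Let $P^{\circ} \subset P$ be the dense open set of ideal sheaves. The ideal sheaves in $M_3$ form the open subspace $X \cup P^{\circ}$. They are never lost, so this is an open subspace of $M_i$ as well. Since $X$ is proper, it is a component of $M_i$. It contains the elliptic quartics as an open subset.

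Every point of $M_i$ outside $X$ lies in $P$ or is gained at one of the last two walls. So it comes from the open subset of $\Sigma$ on which the family is stable. Let $M_i^2$ be the closure of the image of this subset. It is irreducible, and it contains the nonempty open subset $P^{\circ} \setminus D$ of $M_i$. Hence it is the closure of $P^{\circ}$. Thus $M_i$ has exactly the two components $X$ and $M_i^2$, and the second is birational to $P$. A neighborhood of $X$ is the same in $M_i$ as in $M_3$, so the components meet transversally along $D$, which has dimension $15$.

Finally we identify the new loci. Let $0 \to \II_W(-1) \to \II_C \to \II_{W'/V}(-4) \to 0$ be exact. The map $\II_W(-1) \to \OO$ is multiplication by a linear form. Its image contains $x\II_C$, so we may take this form to be $x$. The induced map $\II_{W'/V}(-4) \to \OO_V$ is nonzero, hence is multiplication by a quartic $f$. So $C \cap V$ has ideal $f\II_{W'/V}$ in $V$. In other words, $C$ is a plane quartic with two extra points, and the number of these that lie scheme-theoretically in $V$ is the length of $W'$. Conversely, for any such $C$ the nonsplit sequence
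\[
0 \to (\II_C : x)(-1) \to \II_C \to \II_{(C \cap V)/V} \to 0
\]
has the form above. For each pair $(A,B)$, the ideal sheaves form an open subset of $\Ext^1(B,A)$. It is not empty, since it contains $x\II_W + f\II_{W'}$ for any quartic $f \in \II_W$ not divisible by $x$. So ideal sheaves are dense in the new loci.
\end{proof}

\begin{rmk}
\label{rmk:statement}
Our wording of Theorem A departs from that of the arXiv version of \cite{GLS18} in three places. In (3), that version locates the non-ideal sheaves where at least one of the points is \emph{not} in the plane. By Lemma \ref{lem:P} there are none when $W \cap V = \emptyset$, whereas $W \subset V$ and $f = xg$ with $g \notin \II_W$ gives one. In (5), it has plane cubics in place of plane quartics. In (4), the description by curves can only refer to the ideal sheaves of the new locus. Indeed, for distinct points $p, q \in V$, take a map $\II_{q/V}(-4) \oplus \OO(-1) \to \OO_p$ that is nonzero on both summands. Its kernel is a nonsplit extension of $\II_{q/V}(-4)$ by $\II_p(-1)$, with torsion subsheaf $\II_{\{p,q\}/V}(-4)$.
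\end{rmk}

\end{document}
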